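\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\title{Square-root fluctuations of the border center of mass of radial clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interface width of a round cluster depends on the origin from which it is measured. Simulations of the off-lattice Eden model gave the growth exponent $\beta_0\approx1/3$ from the seed and $\beta_{CM}\approx0.40$ from the center of mass (CM) of the border, and $\beta_{CM}=2/5$ was proposed as a universal value. We prove that this value cannot be asymptotic. In the off-lattice Eden model, the width about the border CM and the displacement of that CM are at least of order $t^{1/2}$, with high probability at most times $t$. No scaling hypothesis is used. For an isotropic polynuclear growth model we obtain the exact exponents $\beta_0=1/3$ and $\beta_{CM}=1/2$. There the border CM is asymptotically Gaussian, and the width about it has an explicit Rayleigh limit law. The exponent $1/2$ comes from microscopic noise in the amount of border per unit angle. A matching upper bound for the Eden model remains open.
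\end{abstract}

\maketitle

\section{Introduction}

Cell colonies, tumors and turbulent domains in liquid crystals all grow as round clusters with rough borders \cite{Bru,TS}. Such systems are commonly assigned to a universality class by means of the interface width
\begin{equation}
w=\left[\frac1N\sum_{i=1}^N(r_i-\bar r)^2\right]^{1/2},
\label{eq:w}
\end{equation}
where the $r_i$ are the distances of the $N$ border points from a chosen origin and $\bar r$ is their mean. The growth exponent is defined by $w\sim t^\beta$ or, since the radius grows linearly, by $w\sim\bar r^{\beta}$ \cite{BS}. In the plane, the Kardar-Parisi-Zhang (KPZ) class has $\beta=1/3$ \cite{KPZ}.

The standard test case is the Eden model \cite{Eden} in the off-lattice form of Wang \textit{et al.} \cite{Wang}. Ferreira and Alves \cite{FA} found numerically that its exponent depends on the origin. The width $w_0$ about the seed gave $\beta_0=0.333\pm0.010$, whereas the width $w_{CM}$ about the center of mass (CM) of the border gave $\beta_{CM}=0.404\pm0.013$. They traced the difference to the displacement $R_{CM}$ of the border CM, for which they measured an exponent $0.45\pm0.04$. Three lattice models gave similar values of $\beta_{CM}$, and they suggested that $\beta_{CM}=2/5$ is universal.

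Later work supported both values. The KPZ behavior about the seed was confirmed at the level of distributions \cite{AOF,Takeuchi}. Paiva and Ferreira \cite{PF} grew isotropic lattice Eden clusters with $4\times10^9$ particles and obtained $\beta_{CM}=0.392\pm0.016$ and $R_{CM}\sim\bar r^{0.46}$. Escudero \cite{Escudero} examined a $t^{2/5}$ law for the CM and suggested that the usual scaling may fail for the long range fluctuations of the Eden model. Closest to our mechanism, Santalla \textit{et al.} \cite{Santalla} found by scaling arguments and simulations that the length of a KPZ border fluctuates as $t^{1/2}$, while the CM of the whole cluster fluctuates only as $t^{1/6}$. On the rigorous side, fluctuation exponents below $1/2$ are now known for passage times in rotationally invariant first-passage percolation \cite{BSS,AB}. Those results concern neither the border CM nor the hard-disc Eden model, and we know of no derivation of $\beta_{CM}$.

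In this work, we prove that $\beta_{CM}\ge1/2$ for the off-lattice Eden model, which rules out the value $2/5$. The idea is simple. In one unit of time, of order $t$ independent local events change the number of border cells, and each of them shifts the border CM by an amount of order one. The CM therefore moves by about $t^{1/2}$, while the circle that fits the border hardly moves. We also prove that $1/2$ is the exact exponent in a polynuclear growth model with $\beta_0=1/3$, and we find the limit laws in that case. Section \ref{sec:model} describes the Eden rules and some basic estimates. Section \ref{sec:eden} contains the lower bound, and section \ref{sec:png} treats the polynuclear model. Section \ref{sec:sum} discusses the measured exponents and what remains open.

\section{\label{sec:model}Off-lattice algorithm}

Cells are discs of unit diameter, identified with their centers. The cluster at time $t$ is $X_t$, with $X_0=\{0\}$. The positions allowed for a daughter of the cell $x$ form the set
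\[
\Gamma(x)=\{y:\ |y-x|=1,\ \ |y-z|>1\mbox{ for every other cell }z\}.
\]
The cluster grows as follows.
\begin{enumerate}
\item Each cell has an independent Poisson clock of rate 1.
\item When the clock of $x$ rings and $\Gamma(x)\neq\emptyset$, uniform unit vectors $e$ are drawn until $x+e\in\Gamma(x)$. A daughter is then placed at $x+e$.
\end{enumerate}
The successive clusters are those of the algorithm of \cite{Wang}. We do not freeze the core, which was a numerical shortcut in \cite{FA}. The proofs apply equally to the variant in which only the first direction is tried.

Let $\Omega$ be the unbounded component of the free region $\{y:\mathrm{dist}(y,X_t)>1\}$. The \emph{border} $B_t$ consists of the cells $x$ with $\Gamma(x)\cap\partial\Omega\ne\emptyset$. These are the cells that a disc arriving from far away can touch, that is, the impenetrable outer layer used in \cite{FA}. We write $N_t$ for their number and $g_t$ for their CM, so that $R_{CM}=|g_t|$. The letters $c$ and $C$ denote positive constants that may change from line to line.

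Two geometric facts will be used repeatedly. A disc of radius $k$ contains at most $(2k+1)^2$ cells. Also, since the cluster is connected by unit steps, $\partial\Omega$ is a connected finite union of circular arcs, and each of its points is at distance 1 from a border cell.

To generate the growth over a time interval of length $\delta$, give each existing cell $z$ an independent Yule tree. In this tree every individual gives birth at rate 1, and each birth carries a sequence of uniform directions. The births are executed in chronological order, and a failed birth is discarded together with its descendants. If $d_z$ is the number of generations below the root, all descendants of $z$ lie within distance $d_z$ of $z$. The mean size of generation $k$ gives
\begin{equation}
\PP(d_z\ge k)\le\delta^k/k!\,.
\label{eq:yule}
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold for large $t$ and $T$.

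(a) With probability at least $1-Ce^{-ct}$, $X_t$ lies in the disc $|y|\le3t$ and the convex hull of $X_{t-1}$ contains the disc $|y|\le t/10$.

(b) $\int_0^T\EE N_t\,dt\le CT^2$.

(c) If the convex hull of a cluster contains the disc $|y|\le t/10$, its border $B$ satisfies $\sum_{x\in B}(x\cdot u-b)^2\ge ct^3$ for every unit vector $u$ and every real $b$.
\end{lemma}

\pf (a) The outer bound follows from (\ref{eq:yule}) with $\delta=t$. For the inner bound, fix $u$ and let the cell $x$ maximize $x\cdot u$. A direction $e$ at less than $30^\circ$ from $u$ makes an angle above $60^\circ$ with $z-x$, for any other cell $z$. With $d=|z-x|$, this gives $|x+e-z|^2>1+d^2-d\ge1$, so $e$ is allowed. Thus $\max_x x\cdot u$ jumps by at least $\sqrt3/2$ at rate at least $1/6$. Since $\sqrt3/12>1/8$, it exceeds $t/8$ at time $t-1$, except with probability $Ce^{-ct}$. Apply this to a fixed $1/120$-net of unit vectors and use the outer bound.

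(b) Within distance 2 of each border cell, $\partial\Omega$ has length at least 1. Hence $N_t\le25\,|\partial\Omega|$. The total birth rate is at least $|\partial\Omega|/2\pi$, so $\int_0^T\EE N_t\,dt\le50\pi\,\EE|X_T|$. By (\ref{eq:yule}) and the packing bound, $\EE|X_T|\le CT^2$.

(c) Each line $y\cdot u=a$ with $|a|\le t/10$ passes within $1/2$ of a cell. It therefore meets $\partial\Omega$ and passes within distance 1 of a border cell. Lines spaced 3 apart give at least $ct$ distinct border cells with $|x\cdot u-b|\ge t/20$. \epf

The time average in (b) is the device used by Damron, Hanson and Lam \cite{DHL} for the boundary of first-passage balls.

\section{\label{sec:eden}Off-lattice results}

We bound three quantities at once: the width about the border CM, the displacement of that CM, and its motion during one unit of time. Let
\[
Z_t=\min\{\,w_{CM}(t),\ |g_t|,\ |g_t-g_{t-1}|\,\}.
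\]

\begin{theorem}\label{th:eden}
In the off-lattice Eden model, for all $T\ge2$ and $T^{-1/2}\le\varepsilon\le1$,
\begin{equation}
\frac1T\int_T^{2T}\PP\left(Z_t\le\varepsilon\sqrt t\,\right)dt\le C\varepsilon^{2/9}.
\label{eq:main}
\end{equation}
Almost surely, $Z_t\ge\sqrt t/(\ln t)^5$ outside a set of times of density zero.
\end{theorem}

By Lemma \ref{lem:basic}(a) at integer times, $\bar r=O(t)$ almost surely. So for every $\beta<1/2$ the ratio $w_{CM}/\bar r^{\beta}$ diverges along a set of times of density one. Equation (\ref{eq:main}) also gives $\EE w_{CM}\ge c\sqrt t$ on at least half of $[T,2T]$ for large $T$. Hence neither a single sample nor the ensemble average can follow a power law with exponent below $1/2$. The same holds for $R_{CM}$.

For the proof we may assume that $t$ is large. Take $M\ge1$ and $0<\delta\le1$, to be chosen at the end, and put $s=t-\delta$. We condition on a history up to time $s$ in which $N_s\le Mt$ and the convex hull of $X_{t-1}$ contains the disc $|y|\le t/10$. The remaining growth is generated by Yule trees rooted at the cells of $X_s$.

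\medskip\noindent\textit{Step 1: exposed sites.} Consider the vertical lines with abscissas $a\in20\mathbb{Z}$, $t/20\le|a|\le t/10$. There are $J\ge ct$ of them on each side of the seed. Let $o_a$ be the highest point of line $a$ at distance 4 from $X_s$, let $x_a$ be a cell nearest to $o_a$, and put $e_a=(o_a-x_a)/4$. Any other $z\in X_s$ has $|z-o_a|\ge4$, which means $(z-x_a)\cdot e_a\le|z-x_a|^2/8$. Since $|z-x_a|\ge1$,
\begin{equation}
|z-x_a-\lambda e_a|^2\ge\lambda^2+1-\lambda/4,\qquad0\le\lambda\le4.
\label{eq:clear}
\end{equation}
Let $\gamma_a$ be the segment from $x_a$ to $o_a$, followed by the vertical half-line above $o_a$. At time $s$, all of $\gamma_a$ beyond $x_a+e_a$ lies in $\Omega$. Distinct paths $\gamma_a$ are at least 12 apart.

Call $a$ a \emph{finger} if the tree of $x_a$ is a chain of one or two births whose first directions make angles below $0.01$ with $e_a$. Put $\xi_a=0$ for one birth and $\xi_a=1$ for two. With $\kappa=0.01/\pi$, these cases have probabilities
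\[
\kappa e^{-\delta}(1-e^{-\delta})\qquad\mbox{and}\qquad\frac{\kappa^2}{2}e^{-\delta}(1-e^{-\delta})^2.
\]
Thus the probability $p$ of a finger, and the probability $q<1/2$ that $\xi_a=1$ given a finger, are both at least $c\delta$.

Call $a$ \emph{blocked} if some root $z\ne x_a$ has $d_z\ge1$ and $\mathrm{dist}(z,\gamma_a)\le d_z+3$. An unblocked finger is called \emph{good}.

\medskip\noindent\textit{Step 2: there are many good fingers.} A root within distance $k+3$ of some $\gamma_a$ is within $k+4$ of $\partial\Omega$, hence within $k+5$ of a border cell. For $k\ge1$ there are at most $Ck^2N_s$ such roots, and each is that close to at most $Ck$ paths. By (\ref{eq:yule}),
\[
\sum_a\PP(a\mbox{ is blocked})\le CN_s\sum_{k\ge1}\frac{k^3\delta^k}{k!}\le C\delta Mt.
\]
Whether $a$ is blocked does not depend on the tree of $x_a$, so the mean number of blocked fingers is at most $Cp\delta Mt$. The number of fingers on each side is binomial with mean $pJ$. By the Markov and Chebyshev inequalities, each side has at least $pJ/4\ge c\delta t$ good fingers, except with probability
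\begin{equation}
C\delta M+C/(\delta t).
\label{eq:few}
\end{equation}

\medskip\noindent\textit{Step 3: the tip of a good finger adds exactly one border cell.} Let $y'_a$ and $y_a$ be the positions proposed for the daughter and the granddaughter. We draw the direction of $y_a$ in advance, so that $y_a$ is defined even when $\xi_a=0$. Then
\[
|y'_a-x_a-e_a|\le0.01,\qquad|y_a-x_a-2e_a|\le0.02.
\]
By (\ref{eq:clear}), the cells of $X_s\setminus\{x_a\}$ are farther than $1.3$ from $y'_a$ and farther than $2.1$ from $y_a$. Every cell of another tree that is born, or whose clock rings, during $(s,t]$ is farther than 3 from $\gamma_a$. Hence the births in the finger succeed. They affect no other tree, because a cell alters $\Gamma(x)$ only if it is within distance 2 of $x$.

Now compare the final clusters with and without $y_a$. Let $\Delta$ be the open disc of radius $1.05$ about $y_a$. It meets the closed unit discs about $x_a$, $y'_a$ and $y_a$, and about no other cell. By the parallelogram law, its intersection with the first of these lies within $0.3$ of $y'_a$. So, when $y_a$ is present, the free part of $\Delta$ is the collar obtained by removing the closed unit discs about $y'_a$ and $y_a$.

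This collar is connected. It contains $x_a+3.025e_a$, from which $\gamma_a$ leads to infinity through the free region. When $y_a$ is absent, a free path that enters the closed unit disc about $y_a$ must first visit the collar, and it can be redirected from there to infinity. Adding $y_a$ therefore removes only that disc from $\Omega$ and seals off no cavity.

The cells $y'_a$ and $y_a$ have allowed arcs on the boundary of the collar, and the allowed sets of all other cells avoid $\Delta$. So the border gains $y_a$ and is otherwise unchanged.

\medskip\noindent\textit{Step 4: the CM cannot be localized.} A finger cannot block another site, because its tree has at most two generations. The set of good fingers is thus determined without looking at the $\xi_a$. Let $\mathcal H$ record the history up to $s$, the set of good fingers, their positions $y'_a$ and $y_a$, and all the other trees. Given $\mathcal H$, the $\xi_a$ of the good fingers are independent Bernoulli variables of mean $q$, and they determine $X_t$. By Step 3,
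\begin{equation}
B_t=B^0\cup\{y_a:\ a\mbox{ good},\ \xi_a=1\},
\label{eq:switch}
\end{equation}
where $B^0$ is the border obtained when all these $\xi_a$ vanish.

We use the Kolmogorov-Rogozin inequality \cite{Rogozin} in the following form. If $\xi_1,\ldots,\xi_n$ are independent Bernoulli variables of mean $q\le1/2$ and $|v_j|\ge v>0$, then $\sum_j v_j\xi_j$ lies in any given interval of length $L$ with probability at most $C(1+L/v)/\sqrt{qn}$.

Suppose that each side has at least $c\delta t$ good fingers, and let $z$ be any point determined by $\mathcal H$. On one of the two sides, all the vectors $y_a-z$ have horizontal component at least $t/30$ in absolute value. If $|g_t-z|\le r$ and $N_t\le Mt$, then $|\sum_{x\in B_t}(x-z)|\le Mtr$. Take the horizontal component, use (\ref{eq:switch}), and condition on the $\xi_a$ of the other side. This gives
\begin{equation}
\PP\left(|g_t-z|\le r,\ N_t\le Mt\mid\mathcal H\right)\le\frac{C(1+Mr)}{\delta\sqrt t}.
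\label{eq:anti}
\end{equation}

\medskip\noindent\textit{Step 5: a small width would localize the CM.} Let $A$ be the event that $w_{CM}\le\varepsilon\sqrt t$, $N_t\le Mt$ and $X_t$ lies in the disc $|y|\le3t$. On $A$ we have $|x-g_t|+\bar r\le12t$ for all cells, so
\begin{equation}
\sum_{x\in B^0}\left(|x-g_t|^2-\bar r^2\right)^2\le144t^2N_tw_{CM}^2\le144M\varepsilon^2t^4.
\label{eq:circle}
\end{equation}
Given $\mathcal H$, suppose that some value of $(\xi_a)$ realizes $A$. Fix the first such value in lexicographic order, and let $g^*$ and $r^*$ be its border CM and mean radius. These are determined by $\mathcal H$. For any value realizing $A$,
\[
\left(|x-g_t|^2-\bar r^2\right)-\left(|x-g^*|^2-r^{*2}\right)=2x\cdot(g^*-g_t)+b,
\]
with $b$ independent of $x$. Square this identity and sum over $B^0$. Lemma \ref{lem:basic}(c) and (\ref{eq:circle}) give $ct^3|g_t-g^*|^2\le CM\varepsilon^2t^4$. Hence $|g_t-g^*|\le C\varepsilon\sqrt{Mt}$ on $A$.

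\medskip\noindent\textit{Step 6: conclusion.} Apply (\ref{eq:anti}) with $r=C\varepsilon\sqrt{Mt}$ to the three points $z=g^*$, $z=0$ and $z=g_{t-1}$. Adding (\ref{eq:few}) and the events excluded above, we get
\begin{eqnarray*}
\PP(Z_t\le\varepsilon\sqrt t\,)&\le&\PP(N_{t-\delta}>Mt)+\PP(N_t>Mt)+Ce^{-ct}\\
&&+\,C\left(\delta M+\frac1{\delta t}+\frac1{\delta\sqrt t}+\frac{\varepsilon M^{3/2}}{\delta}\right).
\end{eqnarray*}
By Lemma \ref{lem:basic}(b), the first two terms have average at most $C/M$ over $[T,2T]$. The choice $M=\varepsilon^{-2/9}$, $\delta=\varepsilon^{4/9}$ yields (\ref{eq:main}).

Finally, take $T=2^k$ and $\varepsilon=(\ln T)^{-5}$. The fraction of $[T,2T]$ on which $Z_t<\sqrt t/(\ln t)^5$ has mean $O(k^{-10/9})$. This is summable, so the fraction tends to zero almost surely. \epf

\section{\label{sec:png}Polynuclear growth model}

To show that $1/2$ is attained within the KPZ class, we use polynuclear growth \cite{PS} on an expanding circle. Enlarging substrates are an established way to model radial growth \cite{Carrasco}. The integer height $H_t(\theta)$, with $\theta$ taken modulo $2\pi$, starts from $H_0\equiv0$ and evolves as follows.
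\begin{enumerate}
\item Islands of unit height nucleate as a Poisson process of intensity $2s\,ds\,d\theta$, where $s$ is the time. This is rate 2 per unit length on a circle of radius $s$.
\item The up-step and the down-step that bound an island move apart, each with angular speed $1/s$. Opposite steps annihilate when they meet.
\end{enumerate}
Equivalently, $H_t(\theta)$ is the largest number of nucleations on an \emph{admissible} path, meaning one with $|d\theta/ds|\le1/s$, that ends at $(\theta,t)$.

The cluster is the region $r\le H_t(\theta)/2$ in polar coordinates. The layer thickness $1/2$ makes its radius asymptotic to $t$, in agreement with the rules. Its border consists of circular arcs and one radial segment of length $1/2$ for each step. The border CM $g_t$ and the averages in (\ref{eq:w}) are taken with respect to arc length.

\begin{theorem}\label{th:png}
In this model the following hold as $t\to\infty$.

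(a) For the width about the seed, and for the width about the CM of the whole cluster, $\ln w/\ln t\to1/3$ in probability.

(b) $g_t/\sqrt t$ converges in law to a centered Gaussian vector with independent components of variance $1/(32\pi)$.

(c) $w_{CM}/R_{CM}\to1/\sqrt2$ in probability. Consequently $\beta_{CM}=1/2$, and
\begin{equation}
\PP\left(w_{CM}>x\sqrt t\,\right)\to e^{-32\pi x^2},\qquad x\ge0.
\label{eq:rayleigh}
\end{equation}
\end{theorem}

The main ingredient is a central limit theorem for the density of steps (Lemma \ref{lem:clt}). We prepare it with a height estimate and an exact formula. An event is called \emph{overwhelmingly likely} if its complement has probability $O(t^{-p})$ for every $p$.

\begin{lemma}\label{lem:height}
For each $\eta>0$, it is overwhelmingly likely that $\sup_\theta|H_t(\theta)-2t|\le t^{1/3+\eta}$.
\end{lemma}

\pf Lift $\theta$ to the real line and put $u=se^\theta$, $v=se^{-\theta}$. The intensity becomes $du\,dv$, and admissible paths are those that are nondecreasing in $u$ and $v$. The rectangle between two points of such a path, at times $s_1<s_2$, has area at most $(s_2-s_1)^2$, with equality if their angles agree. It spans an angle $\ln(s_2/s_1)$, so it carries an ordinary Poisson process when $s_2/s_1\le5$.

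Let $L_a$ be the longest increasing chain in a rectangle of area $a^2\ge1$. The convergence of moments proved by Baik, Deift and Johansson \cite{BDJ}, averaged over the Poisson number of points, gives $\EE|L_a-2a|^p\le C_pa^{p/3}$ for every $p\ge1$. For any polynomial number of rectangles with $a\le t$, it is thus overwhelmingly likely that all satisfy $|L_a-2a|\le t^{1/3+\eta/2}$. Below we use the time intervals $[s,2s]$ with $s=2^{-k}t\ge2$, $k\ge1$.

For the lower bound, join optimal chains from $(\theta,s)$ to $(\theta,2s)$. This gives $H_t(\theta)\ge2t-Ct^{1/3+\eta/2}\ln t$ at a fixed angle. Since $H_t(\theta)\ge H_{t-1}(\theta')$ when $|\theta-\theta'|\le1/t$, a grid of $O(t)$ angles extends the bound to all $\theta$.

For the upper bound, extend the part of any admissible path in $[s,2s]$ to $[s-1,2s+1]$, so that its end angles lie on a $2\pi$-periodic grid of spacing $2\pi/\lceil2\pi(t+1)\rceil$. Up to periodicity this produces $O(t^2)$ rectangles, each of area at most $(s+2)^2$. Now sum over $k$ and add the Poisson number of nucleations before time 4. \epf

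Let $\sigma$ denote the positions of the up-steps and down-steps at time $t$. It determines the height up to an additive integer. Let $\nu$ be the law under which the two kinds of steps are independent Poisson processes of intensity $t\,d\theta$. In the next lemma $G$ is an independent copy of $H_t$, and minima over $\theta$ ignore the finitely many step positions.

\begin{lemma}\label{lem:law}
With respect to $\nu$ times counting measure on the additive integer, the law of $H_t$ has density
\begin{equation}
e^{4\pi t-\int h\,d\theta}\ \PP_G\left(\min(h-G)=0\right).
\label{eq:law}
\end{equation}
Hence $\sigma$ has density
\begin{equation}
f(\sigma)=e^{4\pi t-\int h\,d\theta}\ \EE_G\,e^{2\pi\min(h-G)}
\label{eq:f}
\end{equation}
with respect to $\nu$, where $h$ is any profile with steps $\sigma$. We set $f=0$ if the numbers of up-steps and down-steps differ.
\end{lemma}

The proof uses the time reversal behind the multilayer construction of Pr\"ahofer and Spohn \cite{PS}. Its cylindrical relatives are the skew Robinson-Schensted correspondence and the periodic Schur process \cite{SS,Borodin,BO}, where area weights also appear. We derive directly the one-layer form that we need.

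\medskip
\pf Use the coordinates $\alpha=\ln s+\theta$ and $\alpha'=\ln s-\theta$, modulo $(2\pi,-2\pi)$. The intensity is $s^2d\alpha\,d\alpha'$, so the set $P$ of nucleations before time $t$ has density $e^{-2\pi t^2}\prod_Ps^2$. Suppose that $h=H_t$ has $n$ steps of each kind, and let $P'$ be the set of the $|P|-n$ annihilation points.

An up-step keeps its $\alpha$ and a down-step keeps its $\alpha'$. Each coordinate of $P$ therefore reappears exactly once, in a point of $P'$ or in a step of $h$. Outside a null set of coincidences, the map $P\mapsto(h,P')$ is locally a permutation of coordinates followed by a translation, so it has unit Jacobian. It is injective, because running the steps backward from $h$, and opening a hole of unit depth at each point of $P'$, retraces all the steps to $P$.

This backward evolution can be applied to any pair $(h,P')$. Its value at $(\theta,s)$ is the minimum, over admissible paths from there to time $t$, of $h$ at the endpoint minus the number of points of $P'$ visited. Since $\int_0ds/s$ diverges, for small $s$ this value is the constant $\min(h-G)$, where $G$ is the height generated by $P'$. So the image of the map is, up to a null set, the set of pairs with $\min(h-G)=0$.

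Each step increases $\int H_s\,d\theta$ at rate $1/s$. Therefore
\[
\int h\,d\theta=2\sum_P\ln\frac ts-2\sum_{P'}\ln\frac ts,\qquad
\prod_Ps^2=t^{2n}e^{-\int h\,d\theta}\prod_{P'}s^2.
\]
The factor $e^{-2\pi t^2}\prod_{P'}s^2$ is again the density of the nucleation process, while $\nu$ has density $e^{-4\pi t}t^{2n}$. Integrating over $P'$ gives (\ref{eq:law}). Summing over the additive integer gives (\ref{eq:f}). \epf

For a given $\sigma$, at most $2t^{1/3+\eta}+1$ profiles satisfy the bound of Lemma \ref{lem:height}. For each of them, (\ref{eq:law}) is at most $\exp(2\pi t^{1/3+\eta})$. This gives the following \emph{comparison principle}: if an event concerning $\sigma$ fails with $\nu$-probability at most $C\exp(-ct^{b})$ for some $b>1/3$, then it is overwhelmingly likely in the growth model. For instance, it is overwhelmingly likely that there are at most $20t$ steps.

\begin{lemma}\label{lem:clt}
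Let $\varphi$ be a real Lipschitz function on the circle, and let
\[
S(\varphi)=\sum_{\mathrm{steps}}\varphi(\theta)-2t\int\varphi\,d\theta,
\]
where both kinds of steps are counted with positive sign. Then $S(\varphi)/\sqrt t$ converges in law to a centered Gaussian variable of variance $2\int\varphi^2d\theta$.
\end{lemma}

\pf Divide the circle into $m=\lfloor t^{3/5}\rfloor$ equal arcs $I_j$, indexed cyclically, and put $\ell=2\pi t/m$. Let $U_j$ be the number of up-steps in $I_j$, let $D_j$ be the number of down-steps in $I_{j+1}$, and let $\varphi_j$ be a value of $\varphi$ on $I_j$. When there are at most $20t$ steps, $S(\varphi)$ differs by $O(t^{2/5})$ from
\begin{equation}
S'=\sum_j\varphi_j(U_j+D_j-2\ell)=\frac1\ell\sum_j\varphi_j(U_jD_j-\ell^2)-V,
\label{eq:split}
\end{equation}
where $V=\ell^{-1}\sum_j\varphi_j(U_j-\ell)(D_j-\ell)$. It suffices to treat $S'$.

\textit{The term $V$ is negligible.} Under $\nu$, the $U_j$ and $D_j$ are independent Poisson variables of mean $\ell$, and $\nu(|U_j-\ell|\ge x)\le2e^{-x^2/4\ell}$ for $x\le\ell$. In particular $(U_j-\ell)^2/\ell$, restricted to $|U_j-\ell|\le\ell$, has a bounded exponential moment. So, except with $\nu$-probability $Ce^{-c\ell}$, we have $|U_j-\ell|\le\ell$ for all $j$ and $\sum_j(U_j-\ell)^2\le Cm\ell$.

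Given such values of $U_j$, we have $V=\sum_ja_j(D_j-\ell)$ with $|a_j|\le C$ and $\ell\sum_ja_j^2\le Cm$. The conditional mean of $e^{\lambda V}$ is then at most $e^{Cm\lambda^2}$ for $|\lambda|\le1$. Hence $\nu(|V|>t^{0.48})\le C\exp(-ct^{0.36})$. Since $0.36>1/3$, the comparison principle shows that $|V|\le t^{0.48}$ is overwhelmingly likely. The number of steps is at most twice the number of nucleations, so $\EE V^2$ is polynomially bounded. It follows that $\EE|V|=o(\sqrt t)$.

\textit{Inserting a pair of steps barely changes $f$ on average.} Fix $\sigma$ with $f(\sigma)>0$. Adding an up-step in $I_j$ and a down-step in $I_{j+1}$ raises $h$ by 1 on an arc inside $I_j\cup I_{j+1}$. Let $\rho_j(\sigma)$ be the ratio of the new value of $f$ to the old one, averaged uniformly over the two positions.

For each $G$, choose a minimizer $\theta_G$ of $h-G$ that is neither a step position nor an endpoint of an arc $I_j$. The insertion raises $\min(h-G)$ by 0 or 1, and by 0 unless $\theta_G\in I_j\cup I_{j+1}$. Let $Q$ be the law of $G$ reweighted by $e^{2\pi\min(h-G)}$ and normalized. From (\ref{eq:f}),
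\[
|\rho_j-1|\le4\pi/m+e^{2\pi}Q(\theta_G\in I_j\cup I_{j+1}).
\]
The point $\theta_G$ belongs to exactly two of these unions. Therefore, uniformly in $\sigma$ and $t$,
\begin{equation}
\sum_j|\rho_j-1|\le4\pi+2e^{2\pi}.
\label{eq:rho}
\end{equation}

\textit{The characteristic function.} Put $F=e^{ikS'/\sqrt t}$ and $\chi(k)=\EE F$. The insertion increases $S'$ by $2\varphi_j$. The Mecke formula \cite{LP} expresses the mean of a sum over Poisson points as an integral over an added point. Applied to $fF$ for both processes under $\nu$, it gives
\[
\EE[U_jD_jF]=\ell^2e^{2ik\varphi_j/\sqrt t}\,\EE[\rho_jF].
\]
Together with (\ref{eq:split}), this yields
\[
\chi'(k)=\frac{i\ell}{\sqrt t}\sum_j\varphi_j\,\EE\left[\left(\rho_je^{2ik\varphi_j/\sqrt t}-1\right)F\right]+o(1).
\]
By (\ref{eq:rho}), replacing every $\rho_j$ by 1 costs $O(\ell/\sqrt t)=O(t^{-1/10})$. Expanding the exponential, we obtain
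\[
\chi'(k)=-2k\,\chi(k)\int\varphi^2d\theta+o(1),
\]
uniformly for bounded $k$. Since $\chi(0)=1$, we conclude that $\chi(k)\to\exp(-k^2\int\varphi^2d\theta)$. \epf

\noindent\textit{Proof of Theorem \ref{th:png}.} Fix $0<\eta<1/6$, write $e_\theta=(\cos\theta,\sin\theta)$, and work on the event of Lemma \ref{lem:height}. Every border point has the form $te_\theta+O(t^{1/3+\eta})$. The arc length of the border, projected on the angle, is the measure $\mu=\frac12H_t\,d\theta+\frac12\sum_{\mathrm{steps}}\delta_\theta$. Thus
\begin{equation}
\int\varphi\,d\mu=2t\int\varphi\,d\theta+\frac12S(\varphi)+O(t^{1/3+\eta}).
\label{eq:mu}
\end{equation}
By Lemma \ref{lem:clt}, the total length is $4\pi t(1+o(1))$ and the normalized $\mu$ tends to the uniform law. Here and below, $o(\cdot)$ is meant in probability.

(b) Equation (\ref{eq:mu}) for the cosine and the sine gives
\[
g_t=\frac1{8\pi}\left(S(\cos),S(\sin)\right)+o(\sqrt t).
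\]
Lemma \ref{lem:clt}, applied to linear combinations, shows that the two components of $g_t/\sqrt t$ become independent Gaussian variables of variance $2\pi/(8\pi)^2=1/(32\pi)$.

(c) By (b), $|x-g_t|=t-g_t\cdot e_\theta+o(\sqrt t)$ uniformly over the border points $x$. Under the uniform law, $g_t\cdot e_\theta$ has variance $|g_t|^2/2$. So $w_{CM}=|g_t|/\sqrt2+o(\sqrt t)$. By (b), $|g_t|^2/2t$ tends in law to an exponential variable of mean $1/(32\pi)$, which proves (c).

(a) Both the seed and the cluster CM are points $z$ with $|z|\le Ct^{1/3+\eta}$. For such an origin $w\le Ct^{1/3+\eta}$.

For the lower bound, divide the circle into $m=\lfloor t^{1/3+\eta}\rfloor$ equal arcs starting at $\theta$. Let $\Delta_j(\theta)$ be the number of up-steps minus the number of down-steps in arc $j$. Under $\nu$ these are independent, and for large $t$ each satisfies $\Delta_j^2\ge t/m$ with probability at least $1/2$. Hence $\sum_j\Delta_j(\theta)^2\ge t/4$, except with $\nu$-probability $e^{-cm}$. By the comparison principle, rotation invariance and Markov's inequality, it is overwhelmingly likely that this holds for at least half of all $\theta$.

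On the circular arcs of the border, the distance from $z$ is $\psi(\theta)+o(1)$, where $\psi=H_t/2-z\cdot e_\theta$. The increment of $\psi$ over arc $j$ is $\Delta_j/2+O(1)$. So, for every constant $b$,
\[
ct\le m\int\left[\psi(\theta+2\pi/m)-\psi(\theta)\right]^2d\theta\le4m\int(\psi-b)^2d\theta.
\]
The normalized length on these arcs is at least $c\,d\theta$. Hence $w^2\ge ct/m\ge ct^{2/3-\eta}$. As $\eta$ is arbitrarily small, (a) follows. \epf

\section{\label{sec:sum}Summary}

We proved that the width of an off-lattice Eden cluster about its border CM grows with exponent at least $1/2$. The proposed universal value $\beta_{CM}=2/5$ therefore fails in the model for which it was first reported. In the polynuclear model, the seed and the cluster CM both give the KPZ exponent $1/3$, while the border CM gives exactly $1/2$. By (\ref{eq:rayleigh}), $w_{CM}$ is not self-averaging there. To leading order it measures one Fourier mode of the density of steps. This supports, and strengthens, the warning of \cite{FA} against using the border CM as an origin.

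The results suggest the following heuristic reading of the simulations. If the two sources of width add in quadrature, then
\[
\EE w_{CM}^2\approx\EE w_0^2+\frac12\EE R_{CM}^2\approx at^{2/3}+bt.
\]
The local growth exponent is then $1/3+x/[6(1+x)]$, with $x=(b/a)t^{1/3}$. It equals $2/5$ at $x=2/3$ and changes by at most $0.032$ per decade of $t$, so it is easily mistaken for a constant. This reading agrees with the fact that the measured exponents of $R_{CM}$, namely $0.45$ and $0.46$, exceed the measured values of $\beta_{CM}$ \cite{FA,PF}.

For the Eden model our result is a lower bound, valid outside a sparse set of times. We expect $\beta_{CM}=1/2$ there too, but we have proved neither the matching upper bound nor $\beta_0=1/3$. The lattice models of \cite{FA,PF} were not treated.

\end{document}
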